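# A short proof of the Jordan decomposition for valuations on star bodies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tradacete and Villanueva proved that every radial continuous valuation on star bodies that vanishes at $\{0\}$ is the difference of two nonnegative such valuations. We give a one-page proof that needs no preliminary lemmas and no compactness argument. The same proof works in every locally solid vector lattice.

## 1. The theorem and earlier proofs

A *star body* in $\mathbb R^n$ is a set
$$K=\{ru: u\in S^{n-1},\ 0\le r\le \rho_K(u)\}$$
whose radial function $\rho_K:S^{n-1}\to[0,\infty)$ is continuous. The set $\mathcal S_0^n$ of star bodies carries the radial metric $\|\rho_K-\rho_L\|_\infty$. A map $V:\mathcal S_0^n\to\mathbb R$ is a *valuation* if
$$V(K\cup L)+V(K\cap L)=V(K)+V(L)\qquad(K,L\in\mathcal S_0^n).$$

**Theorem 1** (Tradacete–Villanueva). *Let $V:\mathcal S_0^n\to\mathbb R$ be a radial continuous valuation with $V(\{0\})=0$. There are radial continuous valuations $V^+,V^-:\mathcal S_0^n\to[0,\infty)$ such that $V^+(\{0\})=V^-(\{0\})=0$ and*
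$$V=V^+-V^-.$$
*If $V$ is rotation invariant, so are $V^+$ and $V^-$.*

### Earlier proofs

This is [1, Theorem 1.1], published as [2, Theorem 1.3]. The proof there sets $V^+(K)=\sup\{V(L):L\subset K\}$, as in the Riesz–Kantorovich formula for linear functionals. It rests on three lemmas:

1. $V$ is bounded on bounded sets. This is proved by bisection and a diagonal argument.
2. $V$ is uniformly small on bounded families of radial functions supported in a thin band, or *rim*, around a given set. This is proved by an induction using uniform continuity and Urysohn's lemma. Rims go back to Friedman and Katz [5].
3. A lattice version of partitions of unity, taken from [6].

An approximation argument then shows that $V^+$ is a valuation, and a separate argument shows that it is continuous.

The theorem was extended to Banach lattices in [3, Theorem 3.5] by the same method, with the addition of uniformities and Kakutani's representation theorem. The integral representation in [4] builds on Theorem 1, so it does not give an independent proof. The recent paper [7] quotes the theorem from [2]. The proof in [1, 2] is the simplest earlier one that I know.

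### What is new

We keep the definition of $V^+$ and dispense with all three lemmas, by means of two observations.

- A single inequality shows that $V^+$ is both finite and continuous, so no separate proof of boundedness is needed.
- The difficult half of the valuation identity follows from an explicit pair of functions $p_k,q_k$. The error they produce is exactly the $k$-th increment of a bounded sequence.

Three ingredients are due to [1]: the easy inequality in Step 2, the identity in Step 1 (used there for continuity only), and the principle behind the rim lemma, that disjoint perturbations contribute additively and so cannot all be large.

Section 2 contains the whole proof of Theorem 1. Section 3 shows that the argument also proves the Banach lattice theorem of [3], and that neither a norm nor completeness is needed.

## 2. Proof of Theorem 1

Identify each star body with its radial function. Then $V$ is a continuous function on the cone $C$ of nonnegative continuous functions on $S^{n-1}$, with $V(0)=0$ and
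$$V(f\vee g)+V(f\wedge g)=V(f)+V(g). \tag{1}$$
Here $\vee$ and $\wedge$ are the pointwise maximum and minimum. Write $[0,f]=\{g\in C:g\le f\}$ and define
$$P(f)=\sup_{g\in[0,f]}V(g)\in[0,\infty].$$
Clearly $P(0)=0$, $P\ge0$ and $P\ge V$. If $V$ is rotation invariant, so is $P$, since rotations preserve the order. It therefore suffices to show that $P$ is finite, is continuous and satisfies (1). We then take $V^+=P$ and $V^-=P-V$.

### Step 1. $P$ is finite and continuous.

Given $f_0\in C$ and $\varepsilon>0$, choose a ball $B$ in $C$, centred at $f_0$, on which any two values of $V$ differ by at most $\varepsilon$. Let $f,f'\in B$ and $g\in[0,f]$. Since $f'\le g\vee f'\le f\vee f'$, we have $g\vee f'\in B$. Hence
$$V(g)=V(g\wedge f')+V(g\vee f')-V(f')\le P(f')+\varepsilon .$$
Taking the supremum over $g$ gives
$$P(f)\le P(f')+\varepsilon\qquad\text{for all } f,f'\in B. \tag{2}$$
In particular, the sets $\{P<\infty\}$ and $\{P=\infty\}$ are both open. The convex set $C$ is connected and $P(0)=0$, so $P$ is finite everywhere. By (2), it is continuous.

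Applied to $-V$, this also shows that $V$ is bounded below on every interval $[0,g]$.

### Step 2. $P(f_1)+P(f_2)\le P(f_1\vee f_2)+P(f_1\wedge f_2)$.

For $g_1\in[0,f_1]$ and $g_2\in[0,f_2]$,
$$V(g_1)+V(g_2)=V(g_1\vee g_2)+V(g_1\wedge g_2)\le P(f_1\vee f_2)+P(f_1\wedge f_2).$$
Take the supremum over $g_1$ and $g_2$.

### Step 3. $P(f_1\vee f_2)+P(f_1\wedge f_2)\le P(f_1)+P(f_2)$.

Let $g\in[0,f_1\vee f_2]$ and $h\in[0,f_1\wedge f_2]$. We must show that
$$V(g)+V(h)\le P(f_1)+P(f_2). \tag{3}$$
By (1) we may replace $g,h$ by $g\vee h,\ g\wedge h$, so assume $h\le g$. Let $T(x)=h\vee(g\wedge x)$ be the truncation of a function $x$ between $h$ and $g$. Put $d=f_1-f_2$ and, for $k\ge1$,
$$p_k=T(3^kd-g),\qquad q_k=T(3g-3^kd),\qquad b_k=p_k\wedge q_k .$$
These functions belong to $C$, lie between $h$ and $g$, and satisfy:

- **(a)** $p_k\vee q_k=g$;
- **(b)** $p_k\le f_1$ and $q_k\le f_2+3^{1-k}g$;
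- **(c)** $b_j\wedge b_k=h$ for $j\ne k$.

We check this at each point of the sphere.

For (a), the numbers $3^kd-g$ and $3g-3^kd$ add up to $2g$, so one of them is at least $g$.

For (b), since $h\le f_1\wedge f_2$, only the points where $p_k>h$ or $q_k>h$ matter. Where $p_k>h$ we have $d>3^{-k}g\ge0$, so $p_k\le f_1\vee f_2=f_1$. Where $q_k>h$ we have $d<3^{1-k}g$, so $q_k\le f_1\vee f_2\le f_2+3^{1-k}g$.

For (c), we have just seen that $b_k>h$ forces $3^{-k}g<d<3^{1-k}g$. At any given point this holds for at most one $k$.

Now let $c_0=h$ and $c_k=c_{k-1}\vee b_k$. By (c), $c_{k-1}\wedge b_k=h$. Using (b), then (a) and (1), and then (1) again, we get
$$
\begin{aligned}
P(f_1)+P(f_2+3^{1-k}g)&\ge V(p_k)+V(q_k)\\
&=V(g)+V(b_k)\\
&=V(g)+V(h)+\big[V(c_k)-V(c_{k-1})\big].
\end{aligned}
$$
As $k\to\infty$, the left side tends to $P(f_1)+P(f_2)$ by Step 1. If (3) failed, the increments $V(c_k)-V(c_{k-1})$ would eventually stay below a negative constant, so $V(c_k)\to-\infty$. This is impossible, because $c_k\in[0,g]$ and $V$ is bounded below on $[0,g]$. This proves (3) and the theorem. $\blacksquare$

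## 3. The same proof in vector lattices

A subset $U$ of a vector lattice is *solid* if $|x|\le|y|$ and $y\in U$ imply $x\in U$. A *locally solid vector lattice* is a real vector lattice with a vector space topology in which $0$ has a base of solid neighbourhoods. Examples are all normed vector lattices, complete or not, the spaces $L_p(\mu)$ with $0<p<1$, and $C(\mathbb R^n)$ with locally uniform convergence.

**Theorem 2.** *Let $E$ be a locally solid vector lattice with positive cone $E_+$. Let $V:E_+\to\mathbb R$ be continuous and satisfy (1) and $V(0)=0$. Then*
$$V^+(f)=\sup_{0\le g\le f}V(g)\qquad\text{and}\qquad V^-=V^+-V$$
*are finite, nonnegative and continuous, vanish at $0$, and satisfy (1). They are invariant under every order automorphism of $E_+$ that leaves $V$ invariant.*

*Proof.* Section 2 used the particular space $C$ only to choose $B$ and to verify (a)–(c). We treat these two points.

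**The choice of $B$.** Take a solid neighbourhood $U$ of $0$ such that any two values of $V$ on $(f_0+U)\cap E_+$ differ by at most $\varepsilon$. Take a solid neighbourhood $W$ of $0$ with $W+W\subset U$, and let $B=(f_0+W)\cap E_+$. For $f,f'\in B$ and $0\le g\le f$, the inequalities $f'\le g\vee f'\le f\vee f'$ give
$$|(g\vee f')-f_0|\le|f-f_0|+|f'-f_0|\in U.$$
Thus both $g\vee f'$ and $f'$ lie in $(f_0+U)\cap E_+$, and (2) follows as before.

**Properties (a)–(c).** A vector lattice is distributive, so $T$ preserves $\vee$ and $\wedge$. Also $T(x)=g$ for $x\ge g$, and $T(x)=h$ for $x\le0$. Put
$$u_k=3^kd-g,\qquad v_k=3g-3^kd.$$
We use two elementary facts. Every convex combination of $x$ and $y$ lies between $x\wedge y$ and $x\vee y$, and $x^-\wedge tx^+=0$ for every real $t\ge0$.

(a) We have $u_k\vee v_k\ge\frac12(u_k+v_k)=g$, so $p_k\vee q_k=T(u_k\vee v_k)=g$.

(b) Let $e=f_2+3^{1-k}g$. Then $g\le f_1\vee f_2\le f_1\vee e$ and $v_k=3^k(e-f_1)$. Therefore
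$$(g\wedge u_k)-f_1\le d^-\wedge3^kd^+=0,\qquad (g\wedge v_k)-e\le(e-f_1)^-\wedge3^k(e-f_1)^+=0.$$
Since $h\le f_1$ and $h\le e$, we obtain $p_k\le f_1$ and $q_k\le e$.

(c) For $j>k$ we have $3^{j-k}u_k+v_j=(3-3^{j-k})g\le0$, so $u_k\wedge v_j\le0$. Hence
$$h\le b_k\wedge b_j\le p_k\wedge q_j=T(u_k\wedge v_j)=h.$$

The rest of Section 2 applies unchanged, with $E_+$ in place of $C$ and order automorphisms in place of rotations. $\blacksquare$
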